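\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\def\logGm{\mathbf{G}_{\log}}
\def\tropGm{\mathbf{G}_{\rm trop}}
\def\Gm{\mathbf{G}_m}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\uHom{\underline{\Hom}}
\def\uExt{\underline{\Ext}}
\def\gr{\operatorname{gr}}
\def\ob{\operatorname{ob}}
\def\per{\operatorname{per}}
\def\Lie{\operatorname{Lie}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\KN{\mathrm{KN}}
\def\an{\mathrm{an}}
\def\alg{\mathrm{alg}}
\def\trop{\mathrm{trop}}
\def\gp{\mathrm{gp}}
\def\Z{\mathbf Z}
\def\C{\mathbf C}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\Mbar{\overline M\vphantom{M}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
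\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The monodromy pairing and torsors of logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wise's theorem that the monodromy pairing of a logarithmic $1$-motif obstructs its descent to algebraic geometry and governs its torsion, \'etale, Betti, and Hodge realizations. The torsion and Betti realizations are made of torsors of roots or logarithms of points of a logarithmic torus, and the pairing can be read from these points. The extension groups that enter the Hodge realization are all computed at once, using multiplication by $2$ on the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field. The $n$-torsion of the Tate curve $\Gm/q^{\Z}$ over $K$ is an extension of $\Z/n\Z$ by $\mu_n$, whose fiber over $1$ consists of the $n$-th roots of $q$. Its ramification is therefore measured by the valuation of $q$. Grothendieck's monodromy pairing \cite[IX, \S9]{SGA7} plays the part of this valuation for an arbitrary semistable abelian variety.

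Wise \cite{Wise} studied the pairing over any fine and saturated logarithmic scheme $S$. The degenerating variety is replaced by a logarithmic $1$-motif $M=[u:Y\to G]$, where $Y$ is a lattice and $G$ is an extension of an abelian scheme $A$ by a logarithmic torus $T=\uHom(X,\logGm)$. Tropicalizing $u$ gives a pairing, which we write as a homomorphism
\[
\partial : Y\to\uHom(X,\tropGm).
\]
The main result of \cite{Wise} is announced in its abstract and proved in its Sections 4 and 6--10. We collect it in one statement, whose terms are recalled below.

\begin{theorem}[Wise]\label{thm:main}
Let $M$ be a logarithmic $1$-motif over $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The filtration $T\to G\to M$ makes $M$ a variegated extension of two extensions of algebraic origin. The obstruction to descending $M$ along with them is $\partial$.
\item For every $n\geq1$, the obstruction to descending the variegated extension $M[n]$ from the logarithmic flat site to the strict flat site is $\partial$ modulo $n$.
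\item If $n$ is invertible on $S$, an element $\gamma$ of the logarithmic inertia group acts on $M[n]$ by
\begin{equation}\label{eqn:action}
\lambda\mapsto\lambda+\gamma\circ\partial(y),
\end{equation}
where $y$ is the image of $\lambda$ in the top graded piece.
\item If $S$ is of finite type over $\C$, then $\uExt^1(M^{\KN},\Z)$ is dual to a local system with graded pieces $\uHom(X,\Z(1))$, $H_1(A,\Z)$, and $Y$, on which inertia acts by \eqref{eqn:action}.
\item In the situation of \textup{(iv)} there is an exact sequence
\begin{equation}\label{eqn:hodge}
0\to\uHom(M^{\KN},\Omega^1)\to\uExt^1(M^{\KN},\cO_{S^{\KN}})\to\uExt^1(M^{\KN},\cO)\to0.
\end{equation}
It is the Hodge filtration of a limit mixed Hodge structure with graded pieces $Y^\vee$, $H^1(A)$, and $X(-1)$. The weight filtration is the monodromy filtration of every $\gamma$ for which $\gamma\circ\partial$ is nondegenerate. For a logarithmic abelian variety with constant degeneration, every positive $\gamma$ has this property.
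\end{enumerate}
\end{theorem}

The integrality of Grothendieck's pairing (Corollary~\ref{cor:integral}) and the Picard--Lefschetz formula (Corollary~\ref{cor:PL}) are consequences.

Our proof has two ingredients. The first is that the description of the Tate curve holds in general. Locally $u(y)=g+t$, where $g$ is algebraic and $t$ is a point of $T$ that tropicalizes to $\partial(y)$. Taking a root or a logarithm of $g$ requires no logarithmic geometry, so only the roots or logarithms of $t$ matter (Lemma~\ref{lem:fiber}). This identifies the pairing in (ii), (iii), and (iv).

The second is Lemma~\ref{lem:double}. On the universal cover of $G^{\KN}$, multiplication by $2$ scales the part of degree $k$ of a Taylor series by $2^k$. It follows that homomorphisms are linear and that extensions split, for all of the coefficients in (iv) and (v) together. Both parts then reduce to linear algebra. This is the larger saving. It takes the place of the Poincar\'e lemma, the separate vanishing theorems for tori and for abelian varieties, and the spectral sequence in \cite[\S\S8--9]{Wise}. We also need no homological algebra of $2$-groups and no vanishing of $\Ext^2$.

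Both ingredients have antecedents. Realizations of $1$-motifs were defined as fiber products by Deligne \cite[\S10.1]{Deligne}. Logarithmic $1$-motifs, the pairing $\partial$, and the Hodge theory of logarithmic complex tori are due to Kajiwara, Kato, and Nakayama \cite{KKN1,KKN2}. Writing $u(y)=g+t$ is a pointwise form of Raynaud's decomposition of a $1$-motif \cite{Raynaud}. Bertapelle, Candilera, and Cristante \cite{BCC} used that decomposition to compute the monodromy of torsion points over a discrete valuation ring; see also \cite{Coleman,Zhao}. The closest work to our Section~\ref{sec:torsion} is that of W\"urthen and Zhao \cite[\S\S2--3]{WZ}, who use the same connecting homomorphism over a locally noetherian base, together with a chart and Kato's theory of standard extensions. Looking at one fiber at a time makes that theory unnecessary. The device in Lemma~\ref{lem:double} is the one behind Tate's construction of canonical heights, and such weight arguments are familiar in the study of extension groups.

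The two corollaries need a $1$-motif to be attached to a degenerating abelian variety or curve. As in \cite{Wise}, we take these constructions from the literature \cite{FC,Raynaud,MW}; they play no part in the proof of Theorem~\ref{thm:main}. We do not treat the duality theory of \cite[\S5 and Appendix~A]{Wise}, on which the theorem does not depend.

\subsection*{Conventions}

Logarithmic schemes are fine and saturated. We put $\logGm(S)=\Gamma(S,M_S^{\gp})$ and $\tropGm(S)=\Gamma(S,\Mbar_S^{\gp})$, so that $\tropGm=\logGm/\Gm$ is torsion free. Unless another topology is named, sheaves are taken on the strict \'etale site of logarithmic schemes over $S$. Schemes over $S$ carry the logarithmic structure pulled back from $S$. A lattice is a locally constant sheaf of free abelian groups of finite rank. Group laws are written additively, except on $\Gm$ and $\logGm$.

\section{Logarithmic $1$-motifs}\label{sec:motifs}

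Let $X$ and $Y$ be lattices and $A$ an abelian scheme over $S$. Write $T$, $T^{\alg}$, and $T^{\trop}$ for the sheaves of homomorphisms from $X$ to $\logGm$, $\Gm$, and $\tropGm$. A \emph{logarithmic $1$-motif} is a complex $M=[u:Y\to G]$, in degrees $-1$ and $0$, where $G$ is an extension of $A$ by $T$. Its \emph{weight filtration} $T\to G\to M$ has graded pieces $T$, $A$, and $Y[1]$.

\begin{proposition}\label{prop:trop}
The projection $T\to T^{\trop}$ extends uniquely to a homomorphism $G\to T^{\trop}$, written $g\mapsto\bar g$. Its kernel $G^{\alg}$ is the unique extension of $A$ by $T^{\alg}$ that induces $G$.
\end{proposition}
\begin{proof}
Both assertions say that the extension $P=G/T^{\alg}$ of $A$ by $T^{\trop}$ has a unique splitting. Since $\pi:A\to S$ is strict, $P$ defines a torsor under $\pi^{-1}\uHom(X,\Mbar_S^{\gp})$ on the small \'etale site of $A$. On a geometric fiber this is a torsor under a constant lattice over a normal connected variety. It is therefore trivial \cite[VIII, 5.1]{SGA7}, and each point above the origin lies on exactly one section. By proper base change for sheaves of sets \cite[XII, 5.1(i)]{SGA4}, evaluation at the origin $\pi_*P\to0^*P$ is an isomorphism.

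Hence there is a unique section $\sigma:A\to P$ with $\sigma(0)=0$. The function $\sigma(a+a')-\sigma(a)-\sigma(a')$ vanishes at the origin of $A\times_SA$, so it is zero by the same argument.
\end{proof}

The \emph{logarithmic monodromy pairing} is defined by $\partial(y)=\overline{u(y)}$.

\section{Variegated extensions and their fibers}\label{sec:fibers}

Given extensions $0\to P\to F\to R\to0$ and $0\to R\to E\to Q\to0$, a \emph{variegated extension} of $E$ by $F$ is an extension of $Q$ by $F$, together with an identification of its pushout along $F\to R$ with $E$ \cite[IX, 9.3]{SGA7}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
An extension of $Y[1]$ by a sheaf is the same thing as a homomorphism from $Y$ to that sheaf. A variegated extension of $[Y\to A]$ by $G$ is thus a lift of $Y\to A$ to $G$, and $M$ is the lift $u$. The complex $[Y\to A]$ is algebraic, and $G$ is induced from $G^{\alg}$. The algebraic variegated extensions are the lifts to $G^{\alg}$. By the exact sequence
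\[
0\to\Hom(Y,G^{\alg})\to\Hom(Y,G)\to\Hom(Y,T^{\trop}),
\]
the obstruction is the image of $u$ in the last group, which is $\partial$.
\end{proof}

Each realization will come from a morphism of exact sequences
\[
\xymatrix@R=16pt{
0\ar[r]&T'\ar[r]\ar[d]&G'\ar[r]\ar[d]^{e}&A'\ar[r]\ar[d]&0\\
0\ar[r]&T\ar[r]&G\ar[r]&A\ar[r]&0
}
\]
in which $e$ is multiplication by $n$ or an exponential map. Put
\[
\Lambda=G'\times_GY,\qquad\Lambda_A=A'\times_AY.
\]

\begin{lemma}\label{lem:fiber}
Let $(a,y)$ be a section of $\Lambda_A$, and let $g$ be a lift of $a$ to $G'$ such that $e(g)$ comes from $G^{\alg}$. Then $t=u(y)-e(g)$ is a section of $T$ with $\bar t=\partial(y)$, and $\tau\mapsto(g+\tau,y)$ identifies
\[
\{\tau\in T' : e(\tau)=t\}
\]
with the fiber of $\Lambda\to\Lambda_A$ over $(a,y)$.
\end{lemma}
\begin{proof}
The sections $u(y)$ and $e(g)$ have the same image in $A$, and $\overline{e(g)}=0$. The lifts of $a$ are the $g+\tau$ with $\tau\in T'$, and $e(g+\tau)=u(y)$ if and only if $e(\tau)=t$.
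\end{proof}

\section{The torsion realization}\label{sec:torsion}

Let $\varepsilon$ be the morphism from the logarithmic flat site of $S$ to the strict flat site. As in \cite{Wise}, the former may have either the Kummer topology \cite[2.3]{Kato} or the full topology, generated by logarithmically flat universal surjections of finite presentation.

A section $m$ of $\logGm$ becomes an $n$-th power once we adjoin $n$-th roots of a chart and of a unit. Its $n$-th roots therefore form a $\mu_n$-torsor on the logarithmic flat site. This torsor is strict-locally trivial when $m$ is a unit or an $n$-th power, so we obtain a homomorphism
\[
\kappa:\tropGm/n\tropGm\to\mathrm R^1\varepsilon_*\mu_n.
\]

\begin{lemma}\label{lem:kappa}
The homomorphism $\kappa$ is injective.
\end{lemma}
\begin{proof}
Suppose that the torsor of roots of $m$ has a section. We must show that $\bar m$ is divisible by $n$ at every geometric point $s$. In the Kummer topology $\logGm$ is a sheaf \cite[Theorem~3.2]{Kato}, so $m$ is itself an $n$-th power.

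We reduce the full topology to this case. The local homomorphisms $\Mbar_s\to\mathbf N$ generate $\Hom(\Mbar_s^{\gp},\Z)$, so divisibility can be tested after pullback to standard logarithmic points. It now suffices to see that, over a base whose characteristic monoids are all $\mathbf N$, every logarithmic flat cover has a Kummer refinement. Take the open subset of the cover where the characteristic monoid has rank one. It is Kummer over the base, and it contains the generic points of all fibers. Indeed, a geometric fiber is fppf-locally flat over $\Spec k[Q]/(q)$, for a chart $\mathbf N\to Q$ sending $1$ to $q$ \cite[Lemma~1.11]{Kato}, and the generic points of this scheme have codimension one in $\Spec k[Q]$.
\end{proof}

We use $\kappa$ to regard $\partial$ modulo $n$ as a homomorphism $Y/nY\to\mathrm R^1\varepsilon_*\uHom(X,\mu_n)$. This is the identification made in \cite[\S6]{Wise}. (Over a locally noetherian base, $\kappa$ is bijective for the Kummer topology \cite[Theorem~4.1]{Kato}. We will not need this.)

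Take $e$ to be multiplication by $n$ on $G$. By definition,
\[
M[n]=\Lambda/Y,\qquad E=[Y\to A][n]=\Lambda_A/Y,
\]
where $Y$ is embedded by $y\mapsto(u(y),ny)$. Since $Y$ acts freely on $\Lambda_A$, the maps $M[n]\to E$ and $\Lambda\to\Lambda_A$ have the same fibers. Strict-locally, a section of $E$ is represented by a pair $(a,y)$, and $a$ lifts to $G^{\alg}$. Lemma~\ref{lem:fiber} then gives
\begin{equation}\label{eqn:kummer}
M[n]_{(a,y)}\simeq\{\tau\in T:n\tau=t\},\qquad\bar t=\partial(y).
\end{equation}
Thus, on the logarithmic flat site, $M[n]\to E$ is surjective with kernel $P=T[n]=\uHom(X,\mu_n)$, and $M[n]$ is a variegated extension of $E$ by $G[n]=G^{\alg}[n]$. Both of these are finite flat group schemes over $S$.

We recall the obstruction to descending a variegated extension $W$ of $E$ by $G[n]$, in the category of $\Z/n\Z$-modules. Strict-locally there is a variegated extension $W_0$ of finite flat group schemes, because $E\to Y/nY$ splits locally. The Baer difference of $W$ and $W_0$, as extensions of $E$ by $P$, is split over $A[n]$. It therefore descends to an extension $W-W_0$ of $Y/nY$ by $P$. The obstruction is the class of $W-W_0$ modulo extensions on the strict site. As those are locally split, this class amounts to the connecting homomorphism
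\[
\ob(W):Y/nY\to\mathrm R^1\varepsilon_*P.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The fiber of $W-W_0$ over $y$ is the difference of the fibers of $W$ and $W_0$ over any lift $(a,y)$ of $y$ to $E$. The fiber of $W_0$ is strict-locally trivial, so $\ob(W)(y)$ is the class of the fiber of $W$. By \eqref{eqn:kummer},
\[
\ob(M[n])=\kappa\circ\partial.
\]
In particular, if $M[n]$ descends then $n$ divides $\partial$, by Lemma~\ref{lem:kappa}. Conversely, if $n$ divides $\partial$ then the fibers \eqref{eqn:kummer} are strict-locally nonempty, and $\Lambda/Y$ is already a variegated extension on the strict flat site.
\end{proof}

Now let $\mathcal A$ be a semistable abelian variety over the fraction field $K$ of a strictly henselian discrete valuation ring $\cO_K$, with uniformizer $q$. Let $X$ and $Y$ be the character lattices of the toric parts of the reductions of $\mathcal A$ and its dual.

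\begin{corollary}[Grothendieck]\label{cor:integral}
There is a pairing $X\times Y\to\Z$ whose completion at every prime $\ell$ is the monodromy pairing of \cite[IX, 9.6]{SGA7}.
\end{corollary}
\begin{proof}
We may assume that $\cO_K$ is complete. Uniformization (\cite[III, \S7]{FC}, \cite[\S4]{Raynaud}) provides an extension $G^{\alg}$ of an abelian scheme by $\uHom(X,\Gm)$ over $\cO_K$, and a homomorphism $u:Y\to G^{\alg}(K)$, such that $\mathcal A[n]$ is the $n$-torsion of $[Y\to G^{\alg}_K]$. Under this identification $G^{\alg}[n]$ and $E$ are Grothendieck's two extensions over $\cO_K$. Give $S=\Spec\cO_K$ its standard logarithmic structure. Then $\logGm(S)=K^*$ and $A(S)=A(K)$, so $G(S)=G^{\alg}(K)$ and $u$ defines a logarithmic $1$-motif $M$ over $S$.

For $n=\ell^k$, Grothendieck chooses $W_0$ over $\cO_K$. His pairing modulo $n$ sends $y$ to the class of the fiber of $M[n]-W_0$ over $y$ in
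\[
H^1_{\rm fppf}(K,P)/H^1_{\rm fppf}(\cO_K,P)=\Hom(X,\Z/n\Z).
\]
By Theorem~\ref{thm:main}(ii) for the Kummer topology, this fiber has the same image in $\mathrm R^1\varepsilon_*P$ as the torsor of $n$-th roots of $q^{\partial(y)}$. The two differ by an element of $H^1_{\rm fppf}(\cO_K,P)$, so the class is $\partial(y)$ modulo $n$.
\end{proof}

\section{The \'etale realization}\label{sec:etale}

Suppose that $n$ is invertible on $S$. The logarithmic inertia group at a geometric point $s$ acts on $n$-th roots through its quotient $\Hom(\Mbar_s^{\gp},\mu_n)$. By the definition of this quotient, $\gamma$ multiplies an $n$-th root of $m$ by $\gamma(\bar m)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We may replace $S$ by its strict henselization at $s$. Then the finite \'etale group $E$ is constant, each of its elements is represented by a pair $(a,y)$ over $S$, and $a$ lifts to $G^{\alg}(S)$. Hence $M[n]$ is a disjoint union of torsors \eqref{eqn:kummer}, with $t\in T(S)$. These are trivialized by a Kummer \'etale cover, and $\gamma$ acts on them by $\tau\mapsto\tau+\gamma\circ\bar t=\tau+\gamma\circ\partial(y)$.
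\end{proof}

\section{The Betti realization}\label{sec:betti}

Let $S$ be of finite type over $\C$, and let $\rho:B=S^{\KN}\to S^{\an}$ be its Kato--Nakayama space \cite{KN}. It carries the sheaf $\mathscr L$ of logarithms of sections of $M^{\gp}_{S^{\an}}$ and the sheaf of rings $\cO_B$ that they generate. The stalks of $\cO_B$ are polynomial rings over those of $\cO_{S^{\an}}$ \cite[Lemma~3.3]{KN}. The inertia group at $s$ is $\pi_1(\rho^{-1}s)=\Hom(\Mbar_s^{\gp},\Z(1))$, and continuation along $\gamma$ adds $\gamma(\bar m)$ to a logarithm of $m$.

We recall the objects of \cite[\S\S8--9]{Wise}. The group $G^{\KN}$ over $B$ is an extension of $A^{\KN}=A^{\an}\times_{S^{\an}}B$ by $T^{\KN}=\uHom(X,S^1)$. In a local trivialization of the $T$-torsor $G\to A$, its structure sheaf is the polynomial ring over $\cO_B\otimes_{\cO_{S^{\an}}}\cO_{A^{\an}}$ in variables $w_i=\log x_i$, where $x_1,\dots,x_r$ is a basis of $X$. We put $M^{\KN}=[Y\to G^{\KN}]$.

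The coefficients $\cF$ will be the inverse image of $\Z$ or of $\cO_B$, the structure sheaf $\cO$, or the sheaf $\Omega^1$ of differentials relative to $B$. A homomorphism from a group over $B$ to $\cF$ is an additive section of $\cF$ on that group. An extension by $\cF$ is an $\cF$-torsor on the group with a compatible commutative group law. For a complex such as $M^{\KN}$, homomorphisms are required to vanish on $Y$, and extensions come with a splitting over $Y$. We write $\uHom$ and $\uExt^1$ for the resulting sheaves on $B$. These notions depend only on the ringed spaces involved and their group laws.

Let $e:V\to G^{\KN}$ be the fiberwise universal cover. Locally on $S^{\an}$, choose linear coordinates $z_1,\dots,z_d$ on $\Lie A$ and a linear section $\iota$ of $\Lie G^{\alg}\to\Lie A$. The covering map $(\tau,a)\mapsto\exp\tau+\exp\iota(a)$ gives an identification
\[
V=B\times\mathbf R(1)^r\times\C^d,
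\]
under which the group law is addition of the coordinates $w_i$ and $z_j$. Let $V^\vee$ be the free $\cO_B$-module spanned by these coordinates.

\begin{lemma}\label{lem:double}
For $\cF=\Z$, $\cO_B$, $\cO$, and $\Omega^1$, we have $\uExt^1(V,\cF)=0$, and $\uHom(V,\cF)$ is $0$, $0$, $V^\vee$, and $dV^\vee$, respectively.
\end{lemma}
\begin{proof}
Fix $b\in B$. Give degree $1$ to $w_i$, $z_j$, $dw_i$, and $dz_j$, and degree $0$ to sections pulled back from $B$. The stalk of $\cO$ at $(b,0)$ is a polynomial ring over a local ring of $S^{\an}\times\C^d$. A germ $f$ of $\cF$ at $(b,0)$ is therefore determined by its Taylor series $\sum_{k\geq0}f_k$, and the series remains convergent if its terms are multiplied by a bounded sequence of scalars. For $\Z$ and $\cO_B$ only $f_0$ occurs. Doubling is an automorphism of the ringed space $V$, and it multiplies $f_k$ by $2^k$. Thus
\begin{equation}\label{eqn:weight}
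f(2v)=2f(v)\quad\Longleftrightarrow\quad f=f_1.
\end{equation}
The same holds on $V\times_BV$.

Sections of degree $1$ are additive. Conversely, an additive section agrees near $(b,0)$ with one of degree $1$, by \eqref{eqn:weight}. By repeated doubling, they agree on all of $V$ above a neighborhood of $b$. This computes $\uHom(V,\cF)$.

Given an extension of $V$ by $\cF$, choose a section $\sigma$ of the underlying torsor near $(b,0)$. Then $c(v)=\sigma(2v)-2\sigma(v)$ is a germ of $\cF$. Replace $\sigma$ by
\[
\sigma-\sum_{k\neq1}\frac{c_k}{2^k-2}.
\]
This makes sense even for $\cF=\Z$, where the only denominator is $-1$. Now $c=c_1$, so $c$ is additive. The germ $\varphi(v,v')=\sigma(v+v')-\sigma(v)-\sigma(v')$ then satisfies
\[
\varphi(2v,2v')-2\varphi(v,v')=c(v+v')-c(v)-c(v')=0.
\]
By \eqref{eqn:weight}, $\varphi$ has degree $1$, so $\varphi(v,v')=\varphi(v,0)+\varphi(0,v')$. Each summand has degree $1$ and equals $-\sigma(0)$, which has degree $0$. Hence $\varphi=0$.

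We have found a neighborhood $U$ of $b$ and a ball $D\subset\mathbf R(1)^r\times\C^d$ about the origin such that $\sigma$ is additive on $U\times D$. The sections $v\mapsto2^k\sigma(2^{-k}v)$ on $U\times2^kD$ are additive and extend one another. Together they split the extension over $U$.
\end{proof}

Put $\Lambda=V\times_{G^{\KN}}Y$. This is a local system on $B$, filtered by
\[
\uHom(X,\Z(1))\subset\ker e\subset\Lambda,
\]
with the graded pieces listed in Theorem~\ref{thm:main}(iv). Both $\ker e=H_1(G^{\alg},\Z)$ and $\Lambda_A=\Lie A\times_{A^{\an}}Y$ are pulled back from $S^{\an}$.

The complex $M^{\KN}$ is the quotient of $[\Lambda\to V]$ by the discrete group $\ker e$ in each degree. Pullback and descent along the covering $e$ show that the two complexes have the same homomorphisms and extensions. An extension of $[\Lambda\to V]$ that is split over $V$ is given by a homomorphism $\Lambda\to\cF$, and changing the splitting changes this by a homomorphism defined on $V$. Lemma~\ref{lem:double} therefore yields an exact sequence
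\begin{equation}\label{eqn:four}
0\to\uHom(M^{\KN},\cF)\to\uHom(V,\cF)\to\uHom(\Lambda,\cF)\to\uExt^1(M^{\KN},\cF)\to0,
\end{equation}
natural in $M$ and $\cF$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Taking $\cF=\Z$ in \eqref{eqn:four} gives $\uExt^1(M^{\KN},\Z)=\Lambda^\vee$, where $\Lambda^\vee=\uHom(\Lambda,\Z)$. Let $\lambda$ be a point of $\Lambda$ above $s$. Its image in $\Lambda_A$ extends to a section $(a,y)$ on a neighborhood of $s$ in $S^{\an}$. Apply Lemma~\ref{lem:fiber} with $g=\iota(a)$. The fiber containing $\lambda$ is the torsor of logarithms of a section $t$ of $\uHom(X,M^{\gp}_{S^{\an}})$, and $\gamma$ translates it by $\gamma\circ\bar t=\gamma\circ\partial(y)$.
\end{proof}

\section{The Hodge realization}\label{sec:hodge}

We keep the notation of Section~\ref{sec:betti}. Let $W$ be the filtration on $\Lambda^\vee$ dual to that on $\Lambda$, indexed so that $\gr_{-1}=Y^\vee$, $\gr_0=H^1(A,\Z)$, and $\gr_1=X(-1)$. By the naturality of \eqref{eqn:four}, it is the one induced by the weight filtration of $M$.

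\begin{proposition}\label{prop:hodge}
The sequence \eqref{eqn:hodge} is an exact sequence of locally free $\cO_B$-modules, with middle term $\Lambda^\vee\otimes\cO_B$. Its first term $F^1$ induces zero on $\gr_{-1}$, the Hodge filtration of $A$ on $\gr_0$, and everything on $\gr_1$.
\end{proposition}
\begin{proof}
As $\Lambda$ is a covering space of $B$, we have $\cO=\cO_B$ and $\Omega^1=0$ on $\Lambda$. Restriction of linear forms to $\Lambda$ is the period map
\[
\per:V^\vee\to\Lambda^\vee\otimes\cO_B.
\]
By Lemma~\ref{lem:double} and \eqref{eqn:four},
\[
\uHom(M^{\KN},\Omega^1)=dV^\vee,\quad
\uExt^1(M^{\KN},\cO_B)=\Lambda^\vee\otimes\cO_B,\quad
\uExt^1(M^{\KN},\cO)=\operatorname{coker}(\per).
\]
The second map of \eqref{eqn:hodge} is induced by $\cO_B\to\cO$, so it is the projection to the cokernel. The first sends a form $df$ to its torsor of primitives, which is split over $V$ by $f$. Up to the sign convention for connecting maps, it is therefore $df\mapsto\per(f)$.

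It remains to study $\per$. Filter $V^\vee$ by taking $W_{-1}=0$ and letting $W_0$ be the span of the $z_j$. The $z_j$ vanish on $\uHom(X,\Z(1))$, so $\per$ respects the filtrations. On graded pieces it induces
\[
0\to Y^\vee\otimes\cO_B,\qquad
(\Lie A)^\vee\otimes_{\cO_{S^{\an}}}\cO_B\to H^1(A,\Z)\otimes\cO_B,\qquad
X\otimes\cO_B\to X(-1)\otimes\cO_B.
\]
The second map is the inclusion of the Hodge subbundle of $A$. The third is an isomorphism, since $w_i$ takes the value $\lambda(x_i)$ at $\lambda\in\uHom(X,\Z(1))$. All three are injective with locally free cokernel. Hence so is $\per$, and the graded pieces of its image are their images.
\end{proof}

\begin{remark}
Since $\per$ is an isomorphism on $\gr_1$, its cokernel is that of the period map of $[Y\to A]$, which is defined over $S^{\an}$. This recovers the further identity $\uExt^1(M^{\KN},\cO)=\cO_B\otimes_{\cO_{S^{\an}}}\uExt^1_{S^{\an}}([Y\to A^{\an}],\cO)$ of \cite[\S9]{Wise}.
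\end{remark}

\subsection*{Limiting mixed Hodge structure}

Fix $b\in\rho^{-1}s$ and assign values to the logarithms by a homomorphism $\cO_{B,b}\to\C$ that extends evaluation at $s$. By Proposition~\ref{prop:hodge}, $(\Lambda_b^\vee,W,F)$ becomes a mixed Hodge structure, with $\gr_i$ pure of weight $i+1$. As in \cite[\S9]{Wise}, this is what is meant by the limit mixed Hodge structure of $M$. We call $\gamma$ \emph{positive} if it sends every nonzero element of $\Mbar_s$ to a positive multiple of $2\pi i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
Only the assertions about monodromy remain. Let $N=\gamma-1$ on $\Lambda_b^\vee\otimes\mathbf Q$. By (iv), $N$ is induced by a composition
\[
\Lambda^\vee\twoheadrightarrow X(-1)\to Y^\vee\hookrightarrow\Lambda^\vee
\]
whose middle arrow is minus the transpose of $\gamma\circ\partial$. So $N^2=0$ and $N=\log\gamma$. If $\gamma\circ\partial$ is nondegenerate then, rationally, $W_{-1}$ is the image of $N$ and $W_0$ is its kernel. These conditions define the monodromy filtration of an operator of square zero.

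The $1$-motif of a logarithmic abelian variety with constant degeneration has a polarization at $s$. Part of this datum is an isogeny of lattices $\phi:Y\to X$ such that $\partial(y)(\phi(y))$ is a nonzero element of $\Mbar_s$ for all $y\neq0$ \cite[2.8]{KKN2}. For positive $\gamma$, the map $\gamma\circ\partial$ is then injective between lattices of equal rank, hence nondegenerate.
\end{proof}

\section{Picard--Lefschetz theory}\label{sec:PL}

Consider a proper semistable family of connected curves, smooth away from one fiber. In the \emph{\'etale case} its base is a strictly henselian trait on which $n$ is invertible, and we put $Z=\mu_n$. In the \emph{Betti case} its base is a disc, and $Z=\Z(1)$. Let $C$ be the geometric special fiber, a logarithmic curve over the standard logarithmic point $S$. Let $\Gamma$ be its dual graph and $H=H_1(\Gamma)$. At a node $\nu$ there is an equation $x_\nu x'_\nu=q_\nu$ with $q_\nu\in M_S$. The choice of $x_\nu$ orients the corresponding edge, and the length of the edge is $\bar q_\nu$.

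Let $\mathcal N\subset M_C^{\gp}$ be generated by $\cO_C^*$ and $M_S^{\gp}$. The quotient $M_C^{\gp}/\mathcal N$ is a sum of skyscraper sheaves $\Z$, generated by the $x_\nu$. Molcho and Wise \cite[proof of Theorem~4.15.7]{MW} present the logarithmic Jacobian of $C$ by the following $1$-motif $M$, with $X=Y=H$. The group $G$ has $G^{\alg}=\Pic^{[0]}(C)$ and $T=H^1(\Gamma,\logGm)$, so its points are classes of $\mathcal N$-torsors. The point $u(y)$ is the torsor of sections of $M_C^{\gp}$ with image $y$ in $M_C^{\gp}/\mathcal N$. With the sign of the identification $X=H$ suitably chosen, its pairing is the edge length pairing
\[
\partial(y)(y')=\sum_\nu y_\nu y'_\nu\,\bar q_\nu.
\]

In the \'etale case, let $C^{\log}$ be the Kummer \'etale site of the fiber of $C$ over a logarithmic geometric point of $S$, and let $U$ be the stalk of $M[n]$ there. In the Betti case, let $C^{\log}$ be the fiber of $C^{\KN}$ over $b\in S^{\KN}$, and let $U=\Lambda_b$.

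\begin{proposition}\label{prop:curve}
There is an isomorphism $U\to H^1(C^{\log},Z)$ that commutes with inertia.
\end{proposition}
\begin{proof}
On $C^{\log}$ we have the Kummer or exponential sequence
\[
0\to Z\to\mathcal L\xrightarrow{e}M_C^{\gp}\to0.
\]
Let $\mathcal N'\subset\mathcal L$ be $\mathcal N$ (formed over the logarithmic geometric point) in the \'etale case, and $\cO_C+\mathscr L_b$ in the Betti case. This is a sheaf on the underlying curve, and $e:\mathcal N'\to\mathcal N$ is surjective, both as a map of sheaves and on global sections.

An element of $U$ is represented by a pair $(v,y)$, where $v$ defines an $\mathcal N'$-torsor with $e(v)\simeq u(y)$. This gives an equivariant map $v\to u(y)\subset M_C^{\gp}$, unique up to an automorphism of $v$. Its equivariant lifts $v\to\mathcal L$ form a $Z$-torsor on $C^{\log}$. The construction is additive and canonical. In the \'etale case it kills $(u(y),ny)$, for which the inclusion of $u(y)$ is a lift. We obtain a homomorphism $U\to H^1(C^{\log},Z)$ that commutes with inertia.

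The Leray sequence for the projection of $C^{\log}$ to the underlying curve shows that $H^1(C,Z)$ is the subgroup of $H^1(C^{\log},Z)$ on which the residues at the nodes vanish. The residues of any class sum to zero on each component, so they form a cycle in $H/nH$ or $H$. On pairs with $y=0$, our map is the usual identification of $\Pic^{[0]}(C)[n]$, or of $\ker(H^1(C,\cO_C)\to\Pic C)$, with $H^1(C,Z)$. Near $\nu$, the torsor attached to $(v,y)$ is $e^{-1}(x_\nu^{y_\nu})$, whose residue is $y_\nu$. The five lemma completes the proof.
\end{proof}

The group $H^1(C^{\log},Z)$ is equivariantly isomorphic to the cohomology $H^1(C_\eta,Z)$ of a geometric generic or nearby fiber. In the \'etale case this is the triviality of logarithmic nearby cycles for logarithmically smooth families \cite{Nakayama}. In the Betti case it holds because the Kato--Nakayama space of the family is a fiber bundle over that of the disc \cite{NO}. The weight filtration of $M$ therefore gives an inclusion of $\Hom(H,Z)$ in $H^1(C_\eta,Z)$, and a projection $\alpha\mapsto\bar\alpha$ from $H^1(C_\eta,Z)$ to $H/nH$ or $H$.

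\begin{corollary}[Picard--Lefschetz]\label{cor:PL}
Let $\gamma$ be an element of the inertia group of the trait, or a loop in the punctured disc. Let $g\in Z$ describe its action on an $n$-th root, or on a logarithm, of a local parameter. Then $\gamma$ acts on $H^1(C_\eta,Z)$ by
\[
\alpha\mapsto\alpha+g\,\partial(\bar\alpha),
\]
where $\partial$ is the edge length pairing. In the Betti case, twisting by $\Z(-1)$ gives the same formula on $H^1(C_\eta,\Z)$.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:curve} with Theorem~\ref{thm:main}(iii) and (iv).
\end{proof}

\begin{thebibliography}{KKN08b}

\bibitem[BCC04]{BCC}
Alessandra Bertapelle, Maurizio Candilera, and Valentino Cristante.
Monodromy of logarithmic Barsotti--Tate groups attached to 1-motives.
{\em J. Reine Angew. Math.}, 573:211--234, 2004.

\bibitem[Col00]{Coleman}
Robert F. Coleman.
The monodromy pairing.
{\em Asian J. Math.}, 4(2):315--330, 2000.

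\bibitem[Del74]{Deligne}
Pierre Deligne.
Th\'eorie de Hodge, III.
{\em Publ. Math. IH\'ES}, 44:5--77, 1974.

\bibitem[FC90]{FC}
Gerd Faltings and Ching-Li Chai.
{\em Degeneration of abelian varieties}.
Springer-Verlag, Berlin, 1990.

\bibitem[Kat21]{Kato}
Kazuya Kato.
Logarithmic structures of Fontaine--Illusie. II. Logarithmic flat topology.
{\em Tokyo J. Math.}, 44, 2021. arXiv:1905.10678.

\bibitem[KKN08a]{KKN1}
Takeshi Kajiwara, Kazuya Kato, and Chikara Nakayama.
Logarithmic abelian varieties, Part I: Complex analytic theory.
{\em J. Math. Sci. Univ. Tokyo}, 15(1):69--193, 2008.

\bibitem[KKN08b]{KKN2}
Takeshi Kajiwara, Kazuya Kato, and Chikara Nakayama.
Logarithmic abelian varieties.
{\em Nagoya Math. J.}, 189:63--138, 2008.

\bibitem[KN99]{KN}
Kazuya Kato and Chikara Nakayama.
Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\mathbf C$.
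{\em Kodai Math. J.}, 22(2):161--186, 1999.

\bibitem[MW22]{MW}
Samouil Molcho and Jonathan Wise.
The logarithmic Picard group and its tropicalization.
{\em Compos. Math.}, 158, 2022. arXiv:1807.11364.

\bibitem[Nak98]{Nakayama}
Chikara Nakayama.
Nearby cycles for log smooth families.
{\em Compositio Math.}, 112(1):45--75, 1998.

\bibitem[NO10]{NO}
Chikara Nakayama and Arthur Ogus.
Relative rounding in toric and logarithmic geometry.
{\em Geom. Topol.}, 14(4):2189--2241, 2010.

\bibitem[Ray94]{Raynaud}
Michel Raynaud.
1-motifs et monodromie g\'eom\'etrique.
{\em Ast\'erisque}, 223:295--319, 1994.

\bibitem[SGA4]{SGA4}
Michael Artin, Alexandre Grothendieck, and Jean-Louis Verdier.
{\em Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3.
Lecture Notes in Mathematics 305. Springer-Verlag, 1973.

\bibitem[SGA7]{SGA7}
Alexandre Grothendieck.
{\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique, I}.
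Lecture Notes in Mathematics 288. Springer-Verlag, 1972.

\bibitem[Wis19]{Wise}
Jonathan Wise.
The monodromy pairing for logarithmic 1-motifs, 2019.
arXiv:1912.04253.

\bibitem[WZ20]{WZ}
Matti W\"urthen and Heer Zhao.
Log $p$-divisible groups associated to log 1-motives, 2020.
arXiv:2003.09907.

\bibitem[Zha21]{Zhao}
Heer Zhao.
Extending tamely ramified strict 1-motives into k\'et log 1-motives.
{\em Forum Math. Sigma}, 9:e20, 2021.

\end{thebibliography}

\end{document}
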